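\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\mathsf{S}}

\begin{document}
\title{Stable dark solitons without a Maxwell point in the Lugiato-Lefever equation with normal dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence and stability of dark solitons in the Lugiato-Lefever equation with normal dispersion and constant pump are proved for large detuning. These states consist of two black solitons held apart by a slowly varying phase. They are asymptotically stable, on the line and on long rings, over a fraction of the bistable detuning range that tends to one as the pump increases. They do not result from front locking: at large detuning stationary fronts are shown not to exist for pumps below any fixed fraction of the modulational threshold. The consequences for collapsed snaking and for frequency combs are discussed.
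\end{abstract}

\maketitle

\section{Introduction}

Coherently driven Kerr resonators with normal dispersion support dark solitons, intensity dips that circulate in the cavity and generate a frequency comb \cite{Xue}. The standard model for these states is the Lugiato-Lefever equation (LLE) \cite{LL,GodeyPRA}. Using numerical continuation at detunings $\theta\le10$, Parra-Rivas, Knobloch, Gomila and Gelens \cite{PKGG} found that dark solitons lie on a collapsed snaking branch \cite{KW}. This branch accumulates on the Maxwell point $\rho_M$, the pump at which a front between the two homogeneous states is stationary. They also found that the narrowest solitons become oscillatory as $\theta$ grows. Dark solitons are accordingly viewed as pairs of locked fronts \cite{OL,review}. Wang et al.\ \cite{Wang} later obtained the variational estimate $\rho_M\approx4\theta/\pi^2$ for intermediate detunings, and Lobanov et al.\ \cite{Lobanov} found numerically that for pumps up to $\rho=12$ the stability domain breaks into narrow fragments.

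Much less has been proved. Small amplitude states and global branches of periodic states were obtained in \cite{Godey,MR}, and stable bright solitons for anomalous dispersion in \cite{Bengel}. The work closest to ours is that of Bengel and de Rijk \cite{BdR}, who construct dark pulses from two black solitons pinned by a spatially periodic pump. Their nondegeneracy condition fails for a constant pump. They leave open both the stability of their dark pulses and the construction of dark soliton combs with a constant pump.

In this work we construct dark solitons and the associated combs for a constant pump, and prove that they are nonlinearly stable. To our knowledge this is the first stability proof for dark solitons of the LLE. It holds uniformly for pumps from just above the onset of bistability, $\rho\approx\theta^{1/2}$, up to order $\theta^{3/2}$. We also prove that the Maxwell point cannot follow its observed trend to large detuning.

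The paper is organized as follows. In Sec.~\ref{sec:model} we rescale the LLE and state the results. Section~\ref{sec:spatial} collects the properties of the spatial dynamics used in Sec.~\ref{sec:exist} to construct the solitons. We establish their stability in Sec.~\ref{sec:stab} and the absence of stationary fronts in Sec.~\ref{sec:fronts}. Section~\ref{sec:concl} discusses the scope of the results, and two technical lemmas are proved in the Appendix.

\section{The Lugiato-Lefever equation at large detuning}\label{sec:model}

In the normalization of \cite{PKGG} the LLE with normal dispersion reads
\begin{equation}\label{LLE}
\partial_tA=-(1+i\theta)A-i\partial_x^2A+i|A|^2A+\rho .
\end{equation}
For large $\theta$, bottom and top homogeneous states $A_0^b$ and $A_0^t$ coexist between $\rho\approx\sqrt\theta$ and $\rho\approx2(\theta/3)^{3/2}$. The bottom state is modulationally unstable above $\rho_{HH}=\sqrt{1+(\theta-1)^2}$. We set
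\[
A=i\sqrt\theta\,w,\quad y=\sqrt\theta\,x,\quad\tau=\theta t,\qquad
\eps=\frac1\theta,\quad f=\frac{\rho}{\theta^{3/2}},\quad\delta=\sqrt f,\quad\gamma=\frac\eps f=\frac{\sqrt\theta}{\rho},
\]
and obtain
\begin{equation}\label{scaled}
i\partial_\tau w=w''+(1-|w|^2)w+f-i\eps w ,
\end{equation}
where a prime denotes $\partial_y$. For $f=\eps=0$ this equation has the black soliton $T(y)=\tanh(y/\sqrt2)$.

Fix $\gamma_0\in(0,1)$ and let $0<\gamma\le\gamma_0$. Except in Sec.~\ref{sec:fronts}, the positive constants $c$, $C$ and those implied by $O(\cdot)$ may depend on $\gamma_0$, but not on $f$ or $\gamma$. The top state is $w_+=r_+e^{i\phi_+}$, where
\begin{equation}\label{top}
\sin\phi_+=-\gamma r_+,\qquad r_+^3-r_+=f\cos\phi_+ .
\end{equation}
Thus $r_+=1+O(f)$ and $\phi_+=-\alpha+O(\gamma f)$, with $\alpha=\arcsin\gamma$.

The profile of the soliton is described by the function $G(\phi)=\cos\phi-\gamma\phi$. We define $\phi_c\in(0,\pi/2)$ and $Z$ by
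\begin{equation}\label{phic}
G(\phi_c)=G(-\alpha)-\pi\gamma,\qquad
Z(\gamma)=\int_{\phi_c}^{\pi/2}\frac{d\phi}{\sqrt{2[G(\phi_c)-G(\phi)]}} .
\end{equation}
The angle $\phi_c$ exists and is unique, because $G$ decreases on $[0,\pi/2]$ and the prescribed value satisfies
\begin{equation}\label{gaps}
G(0)-G(\phi_c)=1-\cos\alpha+\gamma(\pi-\alpha)\ge\frac{\pi\gamma}2,\qquad
G(\phi_c)-G(\pi/2)=\sqrt{1-\gamma^2}-\gamma\arccos\gamma>0 .
\end{equation}
The first relation also gives $c\sqrt\gamma\le\phi_c\le C\sqrt\gamma$.

\begin{theorem}\label{th1}
For every $\gamma_0\in(0,1)$ there is $f_0>0$ such that the following holds whenever
\begin{equation}\label{wedge}
\gamma_0^{-1}\theta^{1/2}\le\rho\le f_0\,\theta^{3/2}.
\end{equation}
(i) Equation (\ref{LLE}) has an even steady state $A_s$ that approaches $A_0^t$ exponentially as $|x|\to\infty$. Uniformly in $x$,
\[
\frac{|A_s(x)|}{\sqrt\theta}=\Big|\tanh\Big[\sqrt{\theta/2}\,(|x|-x_0)\Big]\Big|+O(\delta),\qquad
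x_0=\sqrt\gamma\,Z(\gamma)\,[1+O(\delta)],
\]
and $\arg A_s(0)=\pi/2+\phi_c[1+O(\delta)]$.

(ii) The linearization about $A_s$ has algebraically simple eigenvalues $0$ and $-2$. The rest of its spectrum lies on the line $\Rea\lambda=-1$.

(iii) For every $b<1$, solutions that start sufficiently close to $A_s$ in $H^1(\mathbb R)$ converge to a translate of $A_s$ at the rate $e^{-bt}$.

(iv) On every sufficiently long ring there is a steady state close to $A_s$ for which (ii) and (iii) hold with periodic boundary conditions.
\end{theorem}

\begin{theorem}\label{th2}
For every $\kappa\in(0,1)$ there is $\theta_0$ such that, for $\theta\ge\theta_0$ and $0<\rho\le\kappa\theta$, the only bounded steady state of Eq.~(\ref{LLE}) that tends to $A_0^b$ as $x\to\infty$ or as $x\to-\infty$ is $A_0^b$ itself. In particular, this range contains no Maxwell point.
\end{theorem}

\section{Spatial dynamics}\label{sec:spatial}

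For a steady state $w=re^{i\phi}$ we introduce the current and the spatial energy,
\[
J=\Ima(\bar ww'),\qquad E=H_0+f\Rea w,\qquad H_0=\tfrac12|w'|^2+\tfrac12|w|^2-\tfrac14|w|^4 .
\]
Equation (\ref{scaled}) gives
\begin{equation}\label{polar}
r''=r^3-r+\frac{J^2}{r^3}-f\cos\phi,\qquad\phi'=\frac J{r^2},\qquad J'=fr(\gamma r+\sin\phi),\qquad E'=\eps J,
\end{equation}
as well as
\begin{equation}\label{virial}
(rr')'=|w'|^2+(r^2-1)r^2-f\Rea w .
\end{equation}
Near $r=1$ the amplitude varies much faster than the phase. The energy stored in the amplitude is $h=E-\frac14-\frac12J^2-f\cos\phi$. If $|r-1|\le\eta\le1/10$ and $J=O(\delta)$, then
\begin{equation}\label{h}
h=\tfrac12r'^2-\tfrac14(1-r^2)^2+O(f|r-1|),\qquad
h'=fJ\big[\gamma(1-r^2)+(r^{-2}-r)\sin\phi\big].
\end{equation}

\begin{lemma}\label{slave}
Let $|r-1|\le\eta$, $J=O(\delta)$ and $\int|J|\,dy=O(1)$ on an interval. Let $d(y)$ be the distance to the nearest finite endpoint at which $r'\ne0$. Then $|r-1|\le C(f+e^{-d(y)})$. Over the interval $h$ varies by $O(f\delta)$, and $\int J\,dy$ equals the increment of $\phi$ up to $O(\delta)$.
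\end{lemma}

\begin{proof}
We have $(r-1)''=r(r+1)(r-1)+O(f)$ with $r(r+1)>1$, so the first bound follows from the maximum principle. It implies $\int|J||r-1|\,dy=O(\delta)$, and Eqs.~(\ref{polar}) and (\ref{h}) give the rest.
\end{proof}

For finer estimates we use $\xi=r-r_+$, which satisfies
\begin{equation}\label{xi}
\xi''=(r^2+rr_++r_+^2-1)\,\xi+\Sigma,\qquad\Sigma=J^2/r^3-f(\cos\phi-\cos\phi_+).
\end{equation}
The coefficient of $\xi$ again exceeds $1$.

\section{Existence of dark solitons}\label{sec:exist}

In the limit $f\to0$ the phase obeys a pendulum equation in the slow variable $z=\delta y$,
\begin{equation}\label{pend}
\phi_{zz}=\gamma+\sin\phi,
\end{equation}
which conserves $\frac12\phi_z^2+G(\phi)$. The orbit we seek starts from rest at $\phi_c$ and rises to $\pi/2$. It then jumps by $\pi$ across a black soliton, and follows the separatrix from $-\pi/2$ to the saddle at $-\alpha$. The first relation in (\ref{phic}) expresses the continuity of $\phi_z$ at the jump. Orbits made of slow pendulum arcs and fast jumps were studied in a general setting by Kaper and Kova\v{c}i\v{c} \cite{KK}. Here we use a shooting argument that remains uniform as $\gamma\to0$.

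\subsection{The stable manifold of the top state}

At $f=0$ the plane waves with small $|J|$ form an invariant annulus on which $r=1+O(J^2)$. Its normal exponents are close to $\pm\sqrt2$, while tangent vectors grow at most linearly. We apply Fenichel's theorem \cite{Fenichel}, after the usual cutoff near the boundary of the annulus. It states that the annulus persists as a locally invariant manifold containing all nearby equilibria, and that its local stable manifold is foliated by curves, the fibers. An orbit starting on a fiber approaches the orbit of the base point like $e^{-y}$. The manifold and the fibers depend $C^2$ on the base point and on $(f,\gamma)$, for $0\le\gamma\le\gamma_0$. We fix $\eta\le1/10$ so small that the fibers reach $r=1-\eta$, and define $R_0$ by $T(R_0)=1-\eta$.

In the variables $(z,\phi,J/\delta)$ the flow on the annulus is an $O(f)$ perturbation of (\ref{pend}), whose saddle is uniformly hyperbolic. Let
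\[
s_\pm=-\frac\pi2\pm\frac12\arccos\gamma_0,\qquad s\in[s_-,s_+],
\]
and let $\Phi_s(z)$ be the separatrix solution that increases from $\Phi_s(0)=s$ to $-\alpha$. Its initial slope is at least $c$. Take the point with $\phi=s$ on the perturbed separatrix, and start a solution at $y=R_0$ from the point $r=1-\eta$ of its fiber. This solution depends continuously on $s$ and tends to $w_+$. By (\ref{polar}), its $J'$ and $\phi'$ differ from those of the base orbit by $O(fe^{-y})$ and $O(\delta e^{-y})$. Hence for $y\ge R_0$,
\begin{equation}\label{outer}
\phi=\Phi_s(\delta y)+O(\delta),\qquad J=\delta\,\partial_z\Phi_s(\delta y)+O(f),\qquad|J|/\delta+|\phi-\phi_+|\le Ce^{-c\delta y}.
\end{equation}

At $w_+$ we have $h=O(f^2)$, so Lemma~\ref{slave} gives $h(R_0)=O(f\delta)$. The data at $R_0$ are $O(\delta)$ close to those of a black soliton. On every fixed bounded interval, therefore,
\begin{equation}\label{core}
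w=e^{is}T(y)+O(\delta)\quad\text{in }C^1 .
\end{equation}
Followed backward through this core, the solution returns transversally to $r=1-\eta$ at a point $y_1=-R_0+O(\delta)$. Across the core $J$ changes by $O(f)$ and $E$ by $O(\eps\delta)$. At $y_1$ we thus have
\begin{equation}\label{entry}
r'<0,\qquad c\delta\le J\le C\delta,\qquad\phi=s+\pi+O(\delta),\qquad h=2f\cos s+O(f\delta).
\end{equation}

\subsection{Shooting to the symmetry point}

We continue backward from $y_1$ while $|r-1|<\eta$, $J>0$ and $\phi>0$. In this region $\phi$ and $J$ decrease as $y$ decreases, so $\phi<\pi$ and $J'\ge\eps/2$. The orbit therefore reaches the boundary at a finite point $y_0(s)$. Lemma~\ref{slave} applies on $[y_0,y_1]$ and shows that $h=2f\cos s+O(f\delta)$ throughout.

The orbit always crosses the boundary. On $|r-1|=\eta$ we have $r'\ne0$ by (\ref{h}). On $J=0$ we have $J'>0$, and on $\phi=0$ with $J>0$ we have $\phi'>0$. Hence $y_0(s)$ and $\Psi(s)=r'(y_0(s))$ are continuous. Moreover, since $J'=O(f)$ and $\phi'=O(\delta)$, an exit through $J=0$ or $\phi=0$ requires $y_1-y_0\ge c/\delta$.

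At $s=s_+$ we have $h\ge cf$. By (\ref{h}), $r'$ cannot vanish, so $\Psi(s_+)<0$. At $s=s_-$ we have $h\le-cf$, and (\ref{h}) forces $r\le1-c\delta$ on the whole interval. Lemma~\ref{slave} then gives $y_1-y_0=O(|\ln\delta|)$. The exit must be through $r=1-\eta$, so $\Psi(s_-)>0$.

We choose $s$ with $\Psi(s)=0$, and translate $y$ so that $y_0=0$ and the core (\ref{core}) is centered at $X$. The exit is through $J=0$ or $\phi=0$, so $X\ge c/\delta$. Since $r'(0)=0$, Lemma~\ref{slave} gives $r(0)=1+O(f)$ and $h(0)=O(f^2)$. Thus $\cos s=O(\delta)$, that is,
\begin{equation}\label{sstar}
s=-\pi/2+O(\delta).
\end{equation}

It remains to exclude an exit through $\phi=0$. Put $j=J(0)/\delta$ and $\mu=j+\phi(0)+\gamma$. Gronwall's inequality applied to (\ref{polar}) gives $J/\delta+\phi+\gamma\le\mu e^{C\delta y}$ on $[0,y_1]$. Hence $\Sigma=O(f\mu^2e^{2C\delta y})$. Evaluating the same bound at $y_1$ gives $e^{-2C\delta X}=O(\mu^2)$, and so
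\[
e^{-X}\le e^{-X/2}e^{-2C\delta X}=O(f\mu^2).
\]
In (\ref{xi}) we use a multiple of $f\mu^2\cosh(2C\delta y)+e^{-X}\cosh y$ as a barrier, and find $\xi(0)=O(f\mu^2)$. The function $\frac12r^2-\frac14r^4+fr\cos\phi_+$ is stationary at $r_+$, and therefore
\[
E(0)-E(\infty)=f\big[\tfrac12j^2+\cos\phi(0)-\cos\alpha+O(f\mu^2)\big].
\]
On the other hand, $E'=\eps J$, Lemma~\ref{slave} and (\ref{entry}) give
\[
E(\infty)-E(0)=\eps\,[\pi-\alpha-\phi(0)+O(\delta)].
\]
Adding the two relations, we obtain
\begin{equation}\label{balance}
\tfrac12j^2+G(\phi(0))-G(\phi_c)=O(\delta)\,\big[\gamma+j^2+\phi(0)^2\big].
\end{equation}
If $\phi(0)=0$, the left side is at least $\frac12(j^2+\pi\gamma)$ by (\ref{gaps}), which is impossible for small $\delta$. Hence $J(0)=0$. Then $w'(0)=0$, and the solution is even and homoclinic to $w_+$. Finally, $|G(\phi(0))-G(\phi_c)|\ge c|\phi(0)^2-\phi_c^2|$, so (\ref{balance}) yields
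\begin{equation}\label{phi0}
\phi(0)=\phi_c[1+O(\delta)].
\end{equation}

\subsection{Properties of the profile}

The stability analysis uses only the following properties on $y\ge0$. Here $R\ge R_0+1$, and $z_0>0$ is a small constant.
\begin{itemize}
\item[(P1)] $|J|\le C\delta$, $\int|J|\,dy\le C$ and $|r-1|\le C(f+e^{-|y-X|})$. On fixed neighborhoods of $X$, $w=-iT(y-X)+O(\delta)$ in $C^1$.
\item[(P2)] $X\ge2z_0/\delta$. Also $\cos\phi\ge-C\delta$ for $|y-X|\ge R$, and $\cos\phi\ge c$ for $|y-X|\ge z_0/\delta$.
\item[(P3)] $\int_{|y-X|\ge R}(r-r_+)^2dy\le C(f+e^{-R})$.
\item[(P4)] $|w''(0)|\le Cf$ and $J'(0)\ge cf\sqrt\gamma$.
\end{itemize}
Property (P1) has been shown above, and (P4) follows from (\ref{scaled}), (\ref{polar}) and (\ref{phi0}). To the right of the core, (P2) follows from (\ref{outer}) and (\ref{sstar}). To the left, $\phi$ increases from $\phi(0)>0$ to $\pi/2+O(\delta)$. Since $J'=O(f)$, we have $J\ge c\delta$ within a distance $2z_0/\delta$ of the core, and (P2) follows there too.

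For (P3), note that $\int|\Sigma|\,dy=O(\delta)$ on each side of the core. On the right this follows from (\ref{outer}), and on the left from $f|\cos\phi-\cos\phi_+|\le Cf(\gamma+\phi)\le CJ'$. We multiply (\ref{xi}) by $\xi=O(f+e^{-R})$ and integrate by parts to get (P3).

The difference $r-|T(y-X)|$ is $O(\delta)$ in the core. Outside it, this difference obeys an equation like (\ref{xi}) with source $O(f)$, and its slope at $y=0$ is exponentially small. By the maximum principle it is $O(\delta)$ everywhere.

To find $X$, we write $J\,dJ/d\phi=f(\gamma+\sin\phi)[1+O(f+e^{y-X})]$ on $[0,y_1]$. The exponential term matters only within $z_0/\delta$ of the core, where it contributes $O(f\delta)$ to $J^2\ge cf$. Therefore
\[
J^2=2f\,[1+O(\delta)]\int_{\phi(0)}^\phi(\gamma+\sin\varphi)\,d\varphi,\qquad
X=[1+O(\delta)]\int_{\phi(0)}^{\phi(y_1)}\frac{d\phi}{J}.
\]
Rescaling $\phi$ and $\varphi$ by the factor $\phi(0)/\phi_c=1+O(\delta)$ gives $\delta X=Z(\gamma)[1+O(\delta)]$. Since $x_0=X/\sqrt\theta$, this proves Theorem~\ref{th1}(i).

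\section{Temporal stability}\label{sec:stab}

We identify $\mathbb C$ with $\mathbb R^2$, write $u\cdot v=\Rea(\bar uv)$, and denote rotation by $\pi/2$ by $\rot$. The linearization of (\ref{scaled}) is
\[
\partial_\tau v=(\mathcal A-\eps)v,\qquad\mathcal A=\rot\mathcal L,\qquad\mathcal Lv=-v''+(r^2-1)v+2(w\cdot v)w .
\]
The damping only shifts the spectrum of the Hamiltonian operator $\mathcal A$. We can therefore use Krein signature arguments \cite{KKS,KM}, as was done for bright solitons in \cite{Bengel}. The new difficulty is that the gap in the continuous spectrum closes as $f\to0$.

Even and odd perturbations decouple. We represent both on $y\ge0$, with $v(0)=0$ in the odd class, and let
\[
Q(v)=\int_0^\infty\big[|v'|^2+(r^2-1)|v|^2+2(w\cdot v)^2\big]dy,\qquad m(v)=\int_0^\infty\rot w'\cdot v\,dy .
\]
Differentiating the steady equation gives $\mathcal Lw'=-\eps\rot w'$. Hence $\mathcal Aw'=\eps w'$ and
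\begin{equation}\label{null}
Q(w',v)=-\eps\,m(v)-w''(0)\cdot v(0),\qquad Q(w')=0 .
\end{equation}

\subsection{Energy estimates}

Let $K=[X-R,X+R]$ and $D=[0,\infty)\setminus K$. We write $v=aw+\psi\rot w$ on $D$ and $v=\psi_0\rot w+\zeta$ on $K$, where $\psi_0=\psi(X+R)$. We then define
\[
N(v)^2=N_D^2+\|\zeta\|_{H^1(K)}^2,\qquad N_D^2=\int_D(a'^2+a^2+\psi'^2+f\psi^2)\,dy .
\]
Both components of $D$ have length at least $c/\delta$. The Sobolev and Cauchy-Schwarz inequalities thus give
\begin{equation}\label{sob}
\sup_D\psi^2+|v(0)|^2+\int_K|v|^2dy+\int_D|a||\psi|\,dy\le C\delta^{-1}N(v)^2 .
\end{equation}

\begin{lemma}\label{coer}
For $R$ fixed sufficiently large and $f$ small, every $v\in H^1(0,\infty)$ with $w'(X)\cdot v(X)=0$ satisfies
\[
Q(v)+Cm(v)^2\ge cN(v)^2 .
\]
\end{lemma}

The functional $m$ is the linearized momentum, whose role for dark solitons is classical \cite{Barashenkov}. The proof is given in the Appendix.

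\begin{lemma}\label{two}
In the even class, $Q$ is negative definite on a two-dimensional subspace.
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported $q\ge0$ with $\int[q'^2-(1-T^2)q^2]\,dy<0$, for example a wide cutoff of the constant $1$. Let $v_1=q(y-X)$, directed along the real axis. By (P1),
\begin{equation}\label{v1}
Q(v_1)\le-c,\qquad c\le m(v_1)\le C .
\end{equation}
Next let $v_2=\chi(\delta y)\rot w$, where $\chi$ is supported in $[0,z_0]$ and $\chi(0)=1$. Identity (\ref{ident}) of the Appendix gives $Q(v_2)\le C\delta$. An integration by parts gives $m(v_2)=\int rr'\chi\,dy=O(f)$. Since $w''\cdot\rot w=J'$, Eq.~(\ref{null}) and (P4) yield $Q(w',v_2)\le-cf\sqrt\gamma$.

For a small constant $c_0>0$ the function $v_3=w'+c_0\delta\sqrt\gamma\,v_2$ therefore satisfies $Q(v_3)\le-c\eps\delta$. The supports of $v_1$ and $v_2$ are disjoint, so $Q(v_3,v_1)=-\eps m(v_1)$. The determinant of $Q$ on the span of $v_1$ and $v_3$ is at least $c\eps\delta-C\eps^2$, which is positive because $\eps\le\delta^2$.
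\end{proof}

\subsection{A conserved form with one negative direction}

We now complexify $\mathbb R^2$, so that $i$ and $\rot$ are distinct. For real $\omega$ let $H_\omega$ be the Hermitian form of the self-adjoint operator $\mathcal L+i\omega\rot$. The group $e^{\tau\mathcal A}$ conserves $Q$ and the symplectic form, and hence conserves $H_\omega$. The kernel of $\mathcal L+i\omega\rot$ consists of the solutions of $\mathcal Au=i\omega u$. We set
\[
\omega_1=Mf^{3/4},
\]
with $M$ a large constant. At infinity $\mathcal L$ is equivalent to $-\partial_y^2+\mathrm{diag}(3r_+^2-1,r_+^2-1)$, and $r_+^2-1\ge cf\gg\omega_1^2$ by (\ref{top}). For $0\le\omega\le\omega_1$ the form $H_\omega$ is therefore a compact perturbation of a form that is coercive on $H^1$. In particular its essential spectrum is positive.

\begin{lemma}\label{index}
In each parity class, $\mathcal L+i\omega_1\rot$ is invertible and has exactly one negative eigenvalue.
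\end{lemma}

\begin{proof}
By (\ref{null}),
\[
H_{\omega_1}(w',v)=-(\eps+i\omega_1)m(v)-w''(0)\cdot v(0),\qquad H_{\omega_1}(w')=0 .
\]
Consider the hyperplane $H_{\omega_1}(w',v)=0$. On it, adding a multiple of $w'$ to $v$ does not change $H_{\omega_1}(v)$, so we may assume $w'(X)\cdot v(X)=0$. From (P4) and (\ref{sob}),
\[
|m(v)|\le Cf|v(0)|/\omega_1\le CN(v)/M .
\]
We apply Lemma~\ref{coer} to the real and imaginary parts of $v$, and bound the symplectic term by (\ref{sob}). This gives
\[
H_{\omega_1}(v)\ge\big(c-CM^{-2}-CM\delta^{1/2}\big)N(v)^2 .
\]
Choose first $M$ large and then $f$ small. The form is then nonnegative on the hyperplane, and vanishes there only on multiples of $w'$. So there is at most one negative eigenvalue, and there is one because $H_{\omega_1}(v_1)=Q(v_1)<0$. A kernel vector would lie in the hyperplane and be a multiple of $w'$. This is excluded because $H_{\omega_1}(w',v_1)\ne0$ by (\ref{v1}).
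\end{proof}

\subsection{Spectral and nonlinear stability}

In each parity class we now find a two-dimensional invariant subspace $V$ spanned by eigenvectors of $\mathcal A$.

In the odd class, $\eps$ is an eigenvalue with eigenvector $w'$. The essential spectrum of $\mathcal A$ is imaginary, so $\mathcal A-\eps$ is Fredholm of index zero. Since $\mathcal A^*$ is similar to $-\mathcal A$, the number $-\eps$ is also an eigenvalue. Let $V$ be spanned by $w'$ and an eigenvector for $-\eps$. Conservation of $H_{\omega_1}$ forces it to vanish on each of these two vectors. On $V$ it is therefore either zero or indefinite.

In the even class, consider the second min-max value of $\mathcal L+i\omega\rot$. It is continuous in $\omega$, negative at $\omega=0$ by Lemma~\ref{two}, and positive at $\omega_1$ by Lemma~\ref{index}. It vanishes at some $\omega_0\in(0,\omega_1)$, which gives an eigenvector $u$ with $\mathcal Au=i\omega_0u$. Let $V$ be spanned by $u$ and $\bar u$, and put $k=\int\bar u\cdot i\rot u\,dy$. Then
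\[
H_{\omega_1}(u)=(\omega_1-\omega_0)k,\qquad H_{\omega_1}(\bar u)=-(\omega_1+\omega_0)k,\qquad H_{\omega_1}(u,\bar u)=0,
\]
the last equality by conservation. Again the form is either zero or indefinite on $V$.

By Lemma~\ref{index} there is no two-dimensional subspace of either class on which $H_{\omega_1}\le0$. Hence $V$ contains a negative vector. For the same reason $H_{\omega_1}$ is positive definite on the $H_{\omega_1}$-orthogonal complement $V^\perp$. Being a compact perturbation of a coercive form, it is coercive there. Each class thus splits as $V\oplus V^\perp$, both parts are invariant, and $e^{\tau\mathcal A}$ is bounded on $V^\perp$ in $H^1$, uniformly for $\tau\in\mathbb R$.

It follows that $\pm\eps$ are simple eigenvalues and that the remaining spectrum of $\mathcal A$ is imaginary. In the original time the linearization is $\theta(\mathcal A-\eps)$, which proves Theorem~\ref{th1}(ii).

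Let $P$ be the spectral projection onto $w'$. We have also shown that $e^{\tau(\mathcal A-\eps)}(1-P)$ decays like $e^{-\eps\tau}$ in $H^1$. Part (iii) now follows by the standard modulation argument \cite{KP}, with constants that depend on $f$ and $\gamma$. Write the solution as $w(y+\sigma(\tau))+v$ with $Pv=0$. Since $H^1$ is an algebra, both $\partial_\tau\sigma$ and $\partial_\tau v-(\mathcal A-\eps)v$ are of order $(|\sigma|+\|v\|_{H^1})\|v\|_{H^1}$. For small data, Duhamel's formula gives $\|v\|_{H^1}=O(e^{-b\eps\tau})$, and $\sigma$ converges at the same rate.

\subsection{Ring resonators}

Fix $f$ and $\gamma$. By (ii), the only bounded solutions of the linearized steady equation are multiples of $w'$, so the homoclinic orbit is nondegenerate. In a reversible system, a nondegenerate symmetric orbit homoclinic to a hyperbolic equilibrium is accompanied by symmetric periodic orbits of every sufficiently large period $\ell$ \cite{VF}. These solutions $w_\ell$ satisfy $\sup_{|y|\le\ell/2}|w_\ell-w|\to0$ as $\ell\to\infty$.

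The negative subspaces of Lemmas~\ref{two} and \ref{index} persist on the ring, as one sees by truncating the test functions. To bound the second eigenvalue, take even cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|y|\le\ell/8$ and $\chi_1=0$ for $|y|\ge\ell/4$. The form $H_{\omega_1}$ on the ring then equals
\[
H_{\omega_1}(\chi_1v)+H^\infty_{\omega_1}(\chi_2v)+o(1)\|v\|_{L^2}^2,
\]
where $H^\infty_{\omega_1}$ is the coercive form of the constant state $w_+$. In each class this is positive when $\chi_1v$ is orthogonal to the negative eigenvector on the line. Hence Lemmas~\ref{two} and \ref{index} hold for large $\ell$. Since $w_\ell'$ is again an odd eigenvector with eigenvalue $\eps$, the previous subsection applies unchanged. This proves Theorem~\ref{th1}(iv).

\section{Absence of stationary fronts}\label{sec:fronts}

We turn to Theorem~\ref{th2}. Its hypothesis reads $f^2\le\kappa^2\eps$ with $\eps$ small, and constants now depend only on $\kappa$. The idea is that along the tail of a front the loss term $\eps r^2$ in $J'$ exceeds the average effect of the pump, which is of order $f^2$.

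For $f=\eps=0$ the steady equation describes a particle in a central potential with Hamiltonian $H_0$. We write $U=(w,w')$, denote this flow by $F_y$ and the derivative along it by $D_0$, and let
\[
\mathcal D=\{|w|<1,\ H_0<\tfrac14+\tfrac12J^2\}.
\]

\begin{lemma}\label{aps}
On $\mathcal D$ there are analytic functions $Y>0$ and $e^{i\Theta}$ of $(H_0,J)$ such that $F_Y(U)=e^{i\Theta}U$. One has $e^{i\Theta}=-1$ for $J=0$, and $\pi<|\Theta|<\sqrt2\,\pi$ for $J\ne0$.
\end{lemma}

The proof is in the Appendix. Suppose $g$ is smooth and has angular harmonic $n$, meaning $g(e^{i\vartheta}U)=e^{in\vartheta}g(U)$. Then $D_0W=g$ has the smooth solution
\begin{equation}\label{homol}
W=\frac1{e^{in\Theta}-1}\int_0^Yg\circ F_y\,dy .
\end{equation}
By Lemma~\ref{aps} this formula is valid on all of $\mathcal D$ for $n=\pm1$, and wherever $J\ne0$ for $n=\pm2$.

By reflection symmetry it suffices to consider a bounded nonconstant solution that tends to the bottom state $\beta$ as $y\to+\infty$. We follow it backward and reach a contradiction.

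\subsection{Small amplitudes}

We have $|\beta|=f[1+o(1)]$, so $|\beta|^2\le(1-2c_1)\eps$ for some $c_1>0$. The deviation $u=w-\beta$ satisfies
\[
u''+(1-|u|^2)u=i\eps u+2|\beta|^2u+\beta^2\bar u+2\beta|u|^2+\bar\beta u^2 .
\]
In this subsection $U=(u,u')$. With $J_u=\Ima(\bar uu')$ and
\[
E_u=H_0(U)-|\beta|^2|u|^2-\tfrac12\Rea(\bar\beta^2u^2)-|u|^2\Rea(\bar\beta u),
\]
we find
\[
E_u'=\eps J_u,\qquad J_u'=\eps|u|^2+\Ima(\beta^2\bar u^2)-\Ima(\bar\beta|u|^2u).
\]
Let $W$ be given by (\ref{homol}) with $g=|u|^2u$. Near the origin $W=O(|U|^3)$ and $\nabla W=O(|U|^2)$. Along the solution, therefore, $W'=|u|^2u+O(\eps|U|^3+f|U|^4)$. The function
\[
\Lambda=J_u+\Ima(\bar\beta W)+c_1\eps\Rea(\bar uu')
\]
then satisfies
\begin{equation}\label{lyap}
\Lambda'\ge\eps|U|^2\big[c_1-C(|U|^2+f+\eps)\big]\ge\tfrac12c_1\eps|U|^2
\end{equation}
in a ball $|U|\le a_0$ whose small radius is independent of $\eps$.

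The orbit cannot stay in this ball for all $y$. Otherwise (\ref{lyap}) would make $|U|^2$ integrable, so $U$ and $\Lambda$ would vanish at both ends, forcing $U\equiv0$. Let $y_2$ be the last point where $|U|=a_0$. Since $|E_u'|\le\eps|U|^2$,
\[
\Lambda(y_2)=-\int_{y_2}^\infty\Lambda'\,dy\le-\tfrac12c_1E_u(y_2)\le-\tfrac18c_1a_0^2 .
\]
Now $J=\Lambda+O(f+\eps)$. Hence $J(y_2)\le-2j_0$ with $j_0>0$ independent of $\eps$.

\subsection{Intermediate amplitudes}

At $y_2$ the point $(w,w')$ lies in
\[
\mathcal C=\{|w|\le1,\ J\le-j_0,\ H_0\le\tfrac14+\tfrac14j_0^2\}.
\]
This is a compact subset of $\mathcal D$, because $|w|=1$ implies $H_0\ge\frac14+\frac12J^2$. On $\mathcal C$ we have $J\ne0$, and so $|w|\ge c$.

Without damping the flow has Hamiltonian $H_0+f\Rea w$, whose perturbation contains only the harmonics $n=\pm1$. We perform two steps of canonical averaging \cite{AKN} near $\mathcal C$. The first removes the perturbation by means of (\ref{homol}) and leaves terms of order $f^2$ with $n=0,\pm2$. The second removes the terms with $n=\pm2$. The new Hamiltonian is rotation invariant up to $O(f^3)$. Its angular momentum $\tilde J$ satisfies $\tilde J=J+O(f)$ in $C^1$, and has derivative $O(f^3)$ along the undamped flow.

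The damping adds $i\eps w$ to $w''$. Since $f^2\le\eps$, we obtain on $\mathcal C$
\[
\tilde J'=\eps|w|^2+O(\eps f+f^3)>0 .
\]
As $y$ decreases from $y_2$, the bound $J\le-2j_0+O(f)$ therefore persists, and $E$ grows at a rate of at least $\eps j_0$. The orbit must leave $\mathcal C$ at some $y_3<y_2$. At that point $J<0$ and $H_0=\frac14+\frac14j_0^2$, so $E(y_3)>\frac14+\frac18j_0^2$.

\subsection{Large energies}

The maximum principle applied to (\ref{virial}) shows that every bounded solution has $|w|\le1+f$. Its derivatives are then uniformly bounded as well.

We claim that there is $j_1>0$ such that, for small $\eps$, a bounded solution has $|J|\ge j_1$ wherever $E\ge\frac14+\frac18j_0^2$. If not, a sequence of translates converges to a solution of the unperturbed equation with $|w|\le1$, $J=0$ and $H_0>\frac14$. After a rotation this solution is real and satisfies $w'^2\ge2H_0-\frac12>0$. It is therefore unbounded, a contradiction.

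Consequently $J$ cannot change sign for $y\le y_3$. We have $J\le-j_1$ there, and $E'=\eps J$ gives $E\to\infty$ as $y\to-\infty$. This contradicts boundedness and proves Theorem~\ref{th2}.

\section{Concluding remarks}\label{sec:concl}

We have shown that the LLE with normal dispersion and a constant pump has stable dark solitons throughout the region (\ref{wedge}), and stable single-soliton combs on long rings. At fixed pump this region is $(\rho/f_0)^{2/3}\le\theta\le\gamma_0^2\rho^2$, while bistability ends at $\theta\approx\rho^2$. Since $\gamma_0<1$ is arbitrary, the fraction of the bistable detuning range that supports a stable dark soliton tends to one as $\rho\to\infty$.

The loss of stability with increasing detuning reported in \cite{PKGG}, and the fragmentation reported in \cite{Lobanov}, thus do not describe the limit of strong driving. The proof shows why. The even internal mode found in Sec.~\ref{sec:stab} carries the only negative direction available for an oscillatory instability. Its frequency is $O(f^{3/4})$, far below the edge of the continuum, which is of order $f^{1/2}$.

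These solitons are not pairs of locked fronts. For $\gamma_0^{-1}\sqrt\theta\le\rho\le\kappa\theta$ and large $\theta$ they are stable although no stationary front exists, and they remain stable for $\rho>\rho_{HH}$, where $A_0^b$ is unstable. By Theorem~\ref{th2}, a curve of Maxwell points between stable homogeneous states must either stay at bounded detuning or satisfy $\rho_M/\rho_{HH}\to1$. The collapsed snaking of \cite{PKGG}, which accumulates on this curve, is subject to the same alternative. In particular, the estimate $\rho_M\approx4\theta/\pi^2$ of \cite{Wang} cannot be extended to large $\theta$.

Several questions remain open. We have not decided between the two alternatives for $\rho_M$. We have not shown that $A_s$ lies on the continuation of a branch computed in \cite{PKGG}, and on rings we have treated only perturbations with the period of the ring. Finally, our constants $f_0$ and $\theta_0$ are not explicit. The computations of \cite{Lobanov} suggest that the wide stable region opens only at pumps beyond $\rho=12$, and locating its onset will require numerical continuation.

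\section*{Appendix}

\subsection*{Proof of Lemma \ref{coer}}

Here $v$ is not complexified, and we write $i$ for $\rot$ again. We use $[g]=g(X+R)-g(X-R)$ and mark constants that depend on $R$ with a subscript.

\emph{Outer region.} For $v=w(a+i\psi)$, we use $\bar ww'=rr'+iJ$ and (\ref{virial}) to write the integrand of $Q$ as
\begin{equation}\label{ident}
\big\{rr'(a^2+\psi^2)-2Ja\psi\big\}'+r^2(a'^2+\psi'^2)+2r^4a^2+fr\cos\phi\,(a^2+\psi^2)+4Ja\psi'+2J'a\psi .
\end{equation}
The expression in braces vanishes at $y=0$. Let $Q_D$ be the integral over $D$ of the remaining terms. Since $J=O(\delta)$ and $J'=O(f)$, the last two contribute $O(\delta)N_D^2$. On each side of the core, the fundamental theorem of calculus gives
\[
f\int_{R\le|y-X|\le z_0/\delta}\psi^2dy\le C\int_D\psi'^2dy+Cf\int_{z_0/\delta\le|y-X|\le2z_0/\delta}\psi^2dy .
\]
Together with (P2) this yields $Q_D\ge c_2N_D^2$, where $c_2$ does not depend on $R$.

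\emph{Core.} On $K$ we have $v=i\psi_0w+\zeta$ and $\mathcal L(iw)=\eps w+if=O(f)$. At the endpoints $\zeta=w(a+i\tilde\psi)$, with $\tilde\psi=\psi-\psi_0$. Let $Q_K$ be the part of $Q$ coming from $K$. Integration by parts and (\ref{sob}) give
\[
Q_K(v)=Q_K(\zeta)+\big[rr'\psi_0^2+2\psi_0(rr'\tilde\psi-Ja)\big]+O_R(\delta)N^2 .
\]
We add the boundary terms $-[rr'(a^2+\psi^2)-2Ja\psi]$ from (\ref{ident}). All terms containing $\psi_0$ cancel, leaving $-[(r'/r)|\zeta|^2]+2[Ja\tilde\psi]$. Now write $\zeta=-i(p+iq)$, with $p$ and $q$ real functions of $y-X$. By (P1),
\begin{equation}\label{split}
Q(v)=Q_D+B(p)+2\int_{-R}^RT^2p^2dy+B(q)+O_R(\delta)N^2,
\end{equation}
where
\[
B(q)=\int_{-R}^R\big(q'^2-(1-T^2)q^2\big)dy-\frac{T'(R)}{T(R)}\big(q(R)^2+q(-R)^2\big).
\]
If $p(0)=0$, then $B(p)=\int T^2\{(p/T)'\}^2dy\ge0$. The terms in $p$ are therefore positive definite on this hyperplane.

The function $T$ is a zero mode of the Sturm-Liouville form $B$ and has one node. So $B$ has exactly one negative eigenvalue, and its kernel is spanned by $T$. Using $1-T^2=\sqrt2\,T'$ we compute
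\[
b(q):=B(1,q)=-\sqrt2\int_{-R}^RT'q\,dy-\frac{T'(R)}{T(R)}\big(q(R)+q(-R)\big),\qquad
B(1)=-\sqrt2\Big(T(R)+\frac1{T(R)}\Big)<-1 .
\]
Hence $B(q)+b(q)^2/|B(1)|\ge0$, with equality only on the span of $1$ and $T$. It follows that $B(q)+b(q)^2+q(R)^2$ is positive definite.

These forms differ from the squared $H^1$ norm by compact terms, so positivity implies coercivity:
\begin{equation}\label{corec}
B(p)+2\int_{-R}^RT^2p^2dy+B(q)\ge c_R\|\zeta\|_{H^1(K)}^2-b(q)^2-q(R)^2-C_Rp(0)^2 .
\end{equation}
The last two terms are $O_R(\delta)N^2$. Indeed, $\tilde\psi(X+R)=0$ gives $q(R)=O_R(\delta)N$. The constraint on $v$ reads $w'(X)\cdot\zeta(X)=-\psi_0J(X)$, which gives $p(0)=O_R(\delta^{1/2})N$.

\emph{Momentum.} On $D$ we have $iw'\cdot v=rr'\psi-Ja$. With $g=\frac12(r^2-r_+^2)$, an integration by parts gives
\[
m(v)=\int_Kiw'\cdot\zeta\,dy-[g\tilde\psi]-g(0)\psi(0)-\int_D(g\psi'+Ja)\,dy .
\]
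By (P1), $g(X\pm R)=-T'(R)/\sqrt2+O_R(\delta)$ and $\tilde\psi(X\pm R)=q(\pm R)/T(\pm R)+O_R(\delta)N$. The first two terms therefore add up to $-b(q)/\sqrt2+O_R(\delta)N$. We bound the others using $g(0)=O(f)$, $\int J^2dy=O(\delta)$ and (P3), and obtain
\begin{equation}\label{bm}
b(q)^2\le Cm(v)^2+Ce^{-R}N_D^2+O_R(\delta)N^2 .
\end{equation}
Choose $R$ so that $Ce^{-R}\le c_2/2$, and then take $f$ small. Equations (\ref{split})--(\ref{bm}) prove the lemma.

\subsection*{Proof of Lemma \ref{aps}}

Along the unperturbed flow the intensity $I=|w|^2$ satisfies
\[
I'^2=\Pi(I)=2I^3-4I^2+8H_0I-4J^2 .
\]
On $\mathcal D$ we have $\Pi(0)\le0$ and $\Pi(1)<0$. The roots of $\Pi$ thus obey $0\le I_1\le I\le I_2<1<I_3$, with $I_1+I_2+I_3=2$ and $I_1I_2I_3=2J^2$. Substitute $I=\frac12(I_1+I_2)+\frac12(I_2-I_1)\cos t$. The period of $I$ and, for $J\ne0$, the phase advance over one period are
\[
Y=\sqrt2\int_0^\pi\frac{dt}{\sqrt{I_3-I}},\qquad\Theta=\sqrt2\,J\int_0^\pi\frac{dt}{I\sqrt{I_3-I}} .
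\]
Since $\int_0^\pi dt/I=\pi/\sqrt{I_1I_2}$, we can also write
\[
\Theta=\pi\operatorname{sgn}J+\sqrt2\,J\int_0^\pi\frac{dt}{\sqrt{I_3(I_3-I)}\,\big(\sqrt{I_3}+\sqrt{I_3-I}\big)} .
\]
This shows that $|\Theta|>\pi$ for $J\ne0$.

The last integral and $Y$ are even in $I_2-I_1$, so they are analytic in $I_1+I_2$, $I_1I_2$ and $I_3$. These quantities are analytic in $(H_0,J)$ because $I_3$ is a simple root. Hence $Y$ and $e^{i\Theta}$ are analytic, with $e^{i\Theta}=-1$ at $J=0$. The relation $F_Y(U)=e^{i\Theta}U$ extends by continuity to $J=0$ and to $I_1=I_2$.

Finally, $|\Theta|/\pi$ is the mean of $(1-I/I_3)^{-1/2}$ with respect to the probability measure $\sqrt{I_1I_2}\,dt/(\pi I)$. The Cauchy-Schwarz inequality gives
\[
\frac{\Theta^2}{\pi^2}\le\frac{\sqrt{I_1I_2}}\pi\int_0^\pi\Big(\frac1I+\frac1{I_3-I}\Big)dt=1+\sqrt{\frac{I_1I_2}{(I_3-I_1)(I_3-I_2)}}<2,
\]
where the last step uses $I_3>1>I_1+I_2$.

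\begin{thebibliography}{99}
\bibitem{Xue} X. Xue et al., Nat. Photonics \textbf{9}, 594 (2015).
\bibitem{LL} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58}, 2209 (1987).
\bibitem{GodeyPRA} C. Godey, I. V. Balakireva, A. Coillet, and Y. K. Chembo, Phys. Rev. A \textbf{89}, 063814 (2014).
\bibitem{PKGG} P. Parra-Rivas, E. Knobloch, D. Gomila, and L. Gelens, Phys. Rev. A \textbf{93}, 063839 (2016); arXiv:1603.03985.
\bibitem{KW} J. Knobloch and T. Wagenknecht, Physica D \textbf{206}, 82 (2005).
\bibitem{OL} P. Parra-Rivas, D. Gomila, E. Knobloch, S. Coen, and L. Gelens, Opt. Lett. \textbf{41}, 2402 (2016).
\bibitem{review} P. Parra-Rivas, E. Knobloch, L. Gelens, and D. Gomila, \emph{Origin, bifurcation structure and stability of localized states in Kerr dispersive optical cavities}, arXiv:2010.03375.
\bibitem{Wang} H. Wang et al., \emph{Self-regulating soliton domain walls in microresonators}, arXiv:2103.10422.
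\bibitem{Lobanov} V. E. Lobanov et al., \emph{Fragmentation of stability domains of dark solitons and dark breathers and drifting solitons at high pump intensities in normal dispersion Kerr microresonators}, arXiv:2402.10637.
\bibitem{Godey} C. Godey, Eur. Phys. J. D \textbf{71}, 131 (2017).
\bibitem{MR} R. Mandel and W. Reichel, SIAM J. Appl. Math. \textbf{77}, 315 (2017).
\bibitem{Bengel} L. Bengel, \emph{Stability of solitary wave solutions in the Lugiato-Lefever equation}, arXiv:2312.08205.
\bibitem{BdR} L. Bengel and B. de Rijk, \emph{Dissipative bright and dark pulses under periodic forcing}, arXiv:2608.14077.
\bibitem{KK} T. J. Kaper and G. Kova\v{c}i\v{c}, Trans. Amer. Math. Soc. \textbf{348}, 3835 (1996).
\bibitem{Fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971); \textbf{23}, 1109 (1974); \textbf{26}, 81 (1977).
\bibitem{KKS} T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D \textbf{195}, 263 (2004).
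\bibitem{KM} R. Koll\'ar and P. D. Miller, SIAM Rev. \textbf{56}, 73 (2014).
\bibitem{Barashenkov} I. V. Barashenkov, Phys. Rev. Lett. \textbf{77}, 1193 (1996).
\bibitem{KP} T. Kapitula and K. Promislow, \emph{Spectral and Dynamical Stability of Nonlinear Waves} (Springer, New York, 2013), Chap. 4.
\bibitem{VF} A. Vanderbauwhede and B. Fiedler, Z. Angew. Math. Phys. \textbf{43}, 292 (1992).
\bibitem{AKN} V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006).
\end{thebibliography}

\end{document}
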